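\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\im}{{\rm i}}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Flux Tubes and Ergoregions of Rotating\\[4pt]
Black Holes in STU Supergravity}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

A dyonic black hole in a Melvin flux tube generically has a conical
singularity on its axis and an ergoregion that reaches infinity. We ask when
these defects are absent in STU supergravity. We immerse the general rotating
eight-charge black hole in four electric fields, four magnetic fields and a
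swirling background, and obtain all the resulting fields algebraically. We
find the charges, the angular momentum and the no-force condition, and give
necessary and sufficient conditions for a Killing vector to be uniformly
timelike at large distance. These include a bound on the relative rotation of
the two ends of the axis, which is not implied by the other conditions. For
generic fields the results can be expressed through the total fluxes
$2\pi\Phi_\pm$ above and below the hole. A pair of fluxes is realised by a
smooth solution of this class with compact ergoregion if and only if their
quartic invariants have the same non-zero modulus. The angular momentum is
then the symplectic product $\frac1{16}\la\Phi_-,\Phi_+\ra$, whatever the
size of the hole. The derivations also apply to ${\cal N}=8$ supergravity.

\newpage
\tableofcontents

\section{Introduction}

Some years ago Cveti\v c, Gibbons, Pope and Saleem \cite{CGPS} studied black
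holes in external fields in the STU model, that is, ${\cal N}=2$ supergravity
with three vector multiplets. Following Ernst \cite{Ernst}, they reduced an
asymptotically flat seed solution on its axial Killing vector and acted with
the hidden symmetry of the three-dimensional theory. Their seeds were static
and had four charges, and they introduced four external fields. With electric
charges the hole acquires angular momentum, and its ergoregion extends to
infinity unless the parameters are tuned. The same behaviour had been found
for the magnetised Kerr-Newman metric by Gibbons, Mujtaba and Pope
\cite{GMP}. With magnetic charges the hole stays static, but it has a conical
singularity unless a no-force condition holds, as was first shown by Emparan
\cite{Emp}. Rotating and dyonic seeds were left open in \cite{CGPS}.

Rotating seeds have been treated in smaller theories. In Einstein-Maxwell
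theory the conserved quantities were obtained in \cite{GPP,Booth}. Di Pinto,
Klemm and Vigan\`o \cite{DKV} constructed the dyonic Kerr-Newman black hole
in a background having both a Melvin field and the ``swirl'' of \cite{AMV},
and analysed its conical singularities and ergoregions. Very recently Ma, Li
and L\"u \cite{MLL} placed the neutral Kerr seed in simultaneous electric and
magnetic fields in Kaluza-Klein and dilaton-axion gravity. They pointed out
that solutions with independent charge parameters remained to be constructed.

In this paper we take as seed the general STU black hole of Chow and
Comp\`ere \cite{CC}, with mass, angular momentum and eight charges, and we
apply an arbitrary element of the hidden symmetry group. This adds eight
external fields and a swirl. The resulting nineteen-parameter family
contains all the solutions just described. Written in components it would be
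unmanageable, but its global properties depend on the transformation only
through a single nilpotent element of the Lie algebra. This allows us to
settle the questions of \cite{CGPS} for the whole family.

In section 2 we describe the theory and the seeds, and in section 3 the
transformation and the backgrounds that it generates. In section 4 we
construct the black holes. We show that the no-force condition has two
branches, and that on either branch the solution is smooth on and outside the
horizon.

In section 5 we find necessary and sufficient conditions for a Killing vector
to be uniformly timelike at large distance. Two of them are algebraic, and
they contain the conditions of \cite{GMP} and \cite{CGPS} as special cases.
The third is an inequality, which does not arise in those papers. It appears
because the two ends of the flux tube can each be static and yet rotate
relative to one another.

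In section 6 we regard the black hole as a junction between two flux tubes.
We determine exactly which pairs of generic tubes are joined by a smooth
solution with compact ergoregion, and show that the two fluxes fix the
angular momentum. In Einstein-Maxwell theory this says that the angular
momentum is the electric charge times the total magnetic flux, divided by
$4\pi$.

Two established tools are used. One is the quasiconformal action of the
hidden symmetry group, with its quartic distance function, due to G\"unaydin,
Koepsell and Nicolai \cite{GKN}. We apply it to the values of the potentials
on the axis and at infinity. The other is the Kramer-Neugebauer map between
linear systems, in the form given by Breitenlohner and Maison \cite{BM}. The
appendices contain the algebraic identities, the solution of the linear
system, and an example showing that the inequality of section 5 can fail.

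\section{The STU Model and the Seed Black Holes}

\subsection{Reduction on the axial Killing vector}

The scalars of the STU model are described by a representative $v$ of the
coset $[SL(2,\mathbb R)/SO(2)]^3$. We combine the four gauge potentials and
their duals into a 1-form $\cA$ with values in the space $V$ of charge
vectors $x=(q_i;p_i)$. We use the duality frame in which the usual
four-charge black hole is purely electric. The symplectic form and quartic
invariant are
\begin{align}
\la x,x'\ra&=\sum_i(q_ip_i'-p_iq_i')\,,\nonumber\\
I(x)&=q_1q_2q_3q_4+p_1p_2p_3p_4+\tfrac12\sum_{i<j}q_ip_iq_jp_j
-\tfrac14\sum_iq_i^2p_i^2\,.\label{quartic}
\end{align}
They define a cubic vector $x^\sharp$, and a quadratic element $\mu(x)$ of
the duality algebra $\mathfrak g_4=sl(2,\mathbb R)^3$, by
\begin{equation}
\la x^\sharp,y\ra=\del_yI(x)\,,\qquad
\mu(x)y=-\del_yx^\sharp-\tfrac12\la x,y\ra\,x\,,\label{sharp}
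\end{equation}
where $\del_y$ is the derivative in the direction $y$.

The hidden symmetry algebra $so(4,4)$ is graded by the eigenvalues
$-2,\dots,2$ of a generator $H$:
\begin{gather}
so(4,4)=\mathbb RF\oplus f_V\oplus(\mathbb RH\oplus\mathfrak g_4)
\oplus e_V\oplus\mathbb RE\,,\label{grading}\\
[E,F]=H\,,\qquad[e_x,e_y]=\la x,y\ra E\,,\qquad f_x=[F,e_x]\,.\nonumber
\end{gather}
The invariant bilinear form is normalised by $(E,F)=1$, so that $(H,H)=2$ and
$(f_x,e_y)=\la x,y\ra$. Transposition reverses the grading, with $E^T=F$, and
$\|A\|^2=(A,A^T)$ is positive definite. On $V$ it gives
$|x|^2\equiv\|e_x\|^2=\sum_i(q_i^2+p_i^2)$. We write $gA$ for the adjoint
action of a group element $g$, and $A_k$ for the part of $A$ of grade $k$.
The elements $n(x,\chi)=\exp(e_x+\chi E)$ obey
\begin{align}
n(x,\chi)\,n(x',\chi')&=n\big(x+x',\,\chi+\chi'+\tfrac12\la x,x'\ra\big)\,,
\label{heis}\\
n(x,\chi)F&=F-f_x+\chi H+\mu(x)+e_{x^\sharp-\chi x}
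-\big(\chi^2+I(x)\big)E\,.\label{nF}
\end{align}
The identities that we need are derived in appendix A.

We consider stationary axisymmetric fields
\begin{gather}
ds^2=X^{-1}d\bar s_3^2+X(d\phi-\omega dt)^2\,,\qquad
d\bar s_3^2=-\rho^2dt^2+e^{2\psi}(d\rho^2+dz^2)\,,\nonumber\\
\cA=\alpha\,dt+\zeta\,(d\phi-\omega dt)\,.\label{ansatz}
\end{gather}
Let $\star d\rho=dz$ and $\star dz=-d\rho$. The twist potential $\chi$, and
the relation between the gauge fields and their duals, are given by
\begin{equation}
d\omega=\frac{\rho}{X^2}\,{\star\Theta}\,,\quad
\Theta\equiv d\chi+\tfrac12\la\zeta,d\zeta\ra\,,\qquad
f_{v(d\alpha-\zeta d\omega)}=\frac{\rho}{X}\,{\star(e_{v\,d\zeta})^T}\,.
\label{dual}
\end{equation}
We use the following standard result \cite{BMG,CCLP,CGPS}. The field
equations are those of the metric $d\bar s_3^2$ coupled to the sigma model
$\cM=\cV^T\cV$, where
\begin{gather}
\cV=X^{-H/2}\,v\,n\,,\qquad n\equiv n(\zeta,\chi)\,,\nonumber\\
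d\cV\,\cV^{-1}=-\tfrac12d\log X\,H+dv\,v^{-1}+X^{-1/2}e_{v\,d\zeta}
+X^{-1}\Theta E\,.\label{MC}
\end{gather}
In particular $\cM\to g^T\cM g$, with constant $g$ and with $d\bar s_3^2$
held fixed, maps solutions to solutions.

The equation for $\cM$ says that there is a potential $\cW$, valued in the
Lie algebra, with $d\cW=\rho\star\cM^{-1}d\cM$. Adding (\ref{MC}) to its
transpose and using (\ref{dual}), we have
\begin{equation}
n\,d\cW=d\omega\,F+f_{d\alpha-\zeta d\omega}
+\rho\star\big[M^{-1}dM-d\log X\,H+e_{d\zeta}+\Theta E\big]\,,\label{current}
\end{equation}
where $M=v^Tv$. Since $nE=E$ and $ne_x=e_x+\la\zeta,x\ra E$, it follows that
\begin{equation}
\omega=(\cW,E)\,,\qquad\la\alpha,x\ra=(\cW,e_x)\label{readoff}
\end{equation}
up to additive constants.

Apart from the examples, our arguments use the grading (\ref{grading}) but
not the explicit form of $I$. They therefore apply equally to the other
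theories of \cite{BMG} with a simple hidden symmetry group. For ${\cal N}=8$
supergravity the group is $E_{8(8)}$, and $V$ is the ${\bf56}$ of $E_{7(7)}$.

\subsection{The seed solutions}

The black holes of \cite{CC} with zero NUT charge have ten parameters. We
introduce coordinates $r$ and $u=\cos\theta$ by
\begin{equation}
z=ru\,,\qquad\rho^2=(r^2-\sigma^2)(1-u^2)\,,
\end{equation}
so that the horizon is at $r=\sigma$, and
\begin{equation}
\rho\star dr=(r^2-\sigma^2)\,du\,,\qquad\rho\star du=-(1-u^2)\,dr\,.
\label{star}
\end{equation}

By a {\it seed} we mean a member of this family that has $\sigma>0$, is
smooth on and outside the horizon, and has $X>0$ off the axis. The fields
$v$, $\omega$, $\alpha$, $\zeta$, $\chi$ and the positive function
$X/(1-u^2)$ are then smooth for $r\ge\sigma$ and $|u|\le1$. On the horizon
$\omega$ and $\alpha$ take constant values $\Omega_H$ and $\alpha_H$. On the
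half-axes $u=\pm1$ the potentials $\zeta$ and $\chi$ are constant, and we
label values there by a subscript $\pm$.

At large distance $X/\rho^2$, $v$, $\omega$, $\alpha$, $\zeta$ and $\chi$ are
smooth functions of $1/r$ and $u$, with
\begin{equation}
X/\rho^2\to1\,,\qquad v\to1\,,\qquad\omega\to0\,,\qquad\alpha\to0\,.
\label{falloff}
\end{equation}
For $\chi$ this follows from (\ref{dual}), (\ref{star}) and
$\omega=2Jr^{-3}+\cO(r^{-4})$.

The charge vector $\Gamma$ and angular momentum $J$ are given by
$n_+n_-^{-1}=n(2\Gamma,8J)$, that is,
\begin{equation}
\Gamma=\tfrac12(\zeta_+-\zeta_-)\,,\qquad
J=\tfrac18\big(\chi_+-\chi_--\tfrac12\la\zeta_+,\zeta_-\ra\big)\,.\label{GJ}
\end{equation}
These definitions do not require asymptotic flatness, provided that $\phi$
has period $2\pi$. They are invariant under the gauge transformations
$n\to n\,n_0$. When each gauge field has only an electric or only a magnetic
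charge, $J$ reduces to the angular momentum of \cite{GPP,CGPS}, up to the
choice of orientation. In explicit formulae we use the symmetric gauge
\begin{equation}
\zeta_\pm=\pm\Gamma\,,\qquad\chi_\pm=\pm4J\,.\label{gauge}
\end{equation}

\section{General Melvin-type Backgrounds}

Let $\cM'=g^T\cM g$, and define
\begin{equation}
Y=gE\,,\qquad
\cG(A,B)=\sum_{k=-2}^2X^{2-k}\,\Big(v(nA)_k,\big[v(nB)_k\big]^T\Big)\,.
\label{G}
\end{equation}
Thus $\cG(A,A)=X^2\|\cV A\|^2$. We have $\|\cV'A\|=\|\cV gA\|$ for every $A$.
Evaluating this on $E$, $e_x$ and $H$, with $nH=H-e_\zeta-2\chi E$, we find
\begin{gather}
X'=\frac{X}{\sqrt\Delta}\,,\qquad
\la\zeta',x\ra=\frac{\cG(Y,ge_x)}{\Delta}\,,\qquad
\chi'=-\frac{\cG(Y,gH)}{2\Delta}\,,\nonumber\\
|v'x|^2=\frac{\Delta\,\cG(ge_x,ge_x)-\cG(Y,ge_x)^2}{X\,\Delta^{3/2}}\,,
\qquad\Delta\equiv\cG(Y,Y)\,.\label{new}
\end{gather}
Since $\cW'=g^{-1}\cW$, the remaining fields follow from (\ref{readoff}):
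\begin{equation}
\omega'=(\cW,Y)\,,\qquad\la\alpha',x\ra=(\cW,ge_x)\,.\label{newomega}
\end{equation}

Multiplying $g$ on the right by an element preserving the line $\mathbb RE$
only changes the gauge, the duality frame and the scale. An open dense set
of the remaining possibilities is represented by
\begin{equation}
g=\exp(f_\beta-jF)\,,\qquad\beta\in V\,.\label{g}
\end{equation}
This equals $\iota\,n(\beta,j)\,\iota^{-1}$, where the inversion
$\iota=\exp\frac\pi2(F-E)$ fixes $\mathfrak g_4$ and sends
\begin{equation}
(E,\,e_x,\,H,\,f_x,\,F)\longrightarrow(-F,\,f_x,\,-H,\,-e_x,\,-E)\,.
\label{iota}
\end{equation}
Hence (\ref{nF}) gives
\begin{gather}
Y=E-e_\beta+jH-\mu(\beta)-f_b-NF\,,\label{Y}\\
b=\beta^\sharp-j\beta\,,\qquad N=j^2+I(\beta)\,.\nonumber
\end{gather}
Formulae involving $\beta$ and $j$ refer to (\ref{g}), and the others hold
for arbitrary $g$, with $N\equiv-(Y,E)$.

For Minkowski spacetime $X=\rho^2$, $v=n=1$ and $\cW=-2zH$. The general
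background is therefore
\begin{gather}
ds^2=\sqrt\Delta\,(-dt^2+d\rho^2+dz^2)
+\frac{\rho^2}{\sqrt\Delta}\,(d\phi+4jz\,dt)^2\,,\label{melvin}\\
\Delta=1+|\beta|^2\rho^2+\big(2j^2+\|\mu(\beta)\|^2\big)\rho^4
+|b|^2\rho^6+N^2\rho^8\,,\nonumber
\end{gather}
with $\alpha'=2z\beta$. The components of $2\beta$ are the eight field
strengths on the axis, and $j$ is the swirl. If $j=0$ and
$\beta=(\beta_i;0)$ the fields are magnetic, and we recover
$\Delta=\prod_i(1+\beta_i^2\rho^2)$ of \cite{Emp,CGPS}.

\section{Magnetised Rotating Dyonic Black Holes}

For a black hole seed, (\ref{new}) and (\ref{newomega}) give the new solution
once $\chi$ and $\cW$ are known. They can be found without integration.

The seeds are generated in \cite{CC} by a reduction on $\del_t$. In that
reduction the coset representative is
\begin{equation}
\cV_t=U^{H/2}\,v\,n_t\,,\qquad U=-g_{tt}\,,\qquad
n_t=\exp(f_{\cA_t}+\chi_tF)\,,
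\end{equation}
where $\chi_t$ is the twist potential of $\del_t$. Transposition is replaced
by $A_k^*=(-1)^kA_k^T$. Each seed satisfies
\begin{equation}
\cV_t^*\cV_t=g_0^*\,\cV_K^*\cV_K\,g_0\label{g0}
\end{equation}
for a constant $g_0$, where $\cV_K$ describes a Kerr metric with
$m^2-a^2=\sigma^2$. (The Kerr-NUT metric used in \cite{CC} is itself an
Ehlers transform of Kerr.) The matrix $\cV_K$ lies in the $SL(2,\mathbb R)$
generated by $E$, $H$ and $F$. In the $SU(1,1)$ basis, where $H$ and $E-F$
are the Pauli matrices $-\sigma_1$ and $\im\sigma_3$, we set
\begin{gather}
\cV_K=\frac1{\sqrt D}\begin{pmatrix}\Sigma&m\\m&\bar\Sigma\end{pmatrix},\quad
\hat\cV_K=\frac1{\sqrt{D(w^2-\sigma^2)}}
\begin{pmatrix}w\Sigma+\Upsilon&mR\\mR&w\bar\Sigma+\bar\Upsilon\end{pmatrix},
\label{kerr}\\
\Sigma=r+\im au\,,\qquad\Upsilon=-\sigma^2u-\im ar\,,\qquad
D=|\Sigma|^2-m^2\,.\nonumber
\end{gather}
Here $w$ is a large real parameter and $R=\sqrt{(w-z)^2+\rho^2}$. Finally,
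let
\begin{equation}
T=C\,n_t\,g_0^{-1}\,\cV_K^{-1}\hat\cV_K\,,\qquad
C=\begin{pmatrix}R+w-z&\omega X/U\\\omega&(R-w+z)/(UX)\end{pmatrix}.\label{T}
\end{equation}
The matrix $C$ lies in the same $SL(2,\mathbb R)$, written in the real basis
with $H$ diagonal and $E$ upper triangular. We show in appendix B that for
any point $P$ and base point $P_0$,
\begin{equation}
T(P)\,T(P_0)^{-1}=n(P)\Big[1+\frac{\cW(P)-\cW(P_0)}{2w}+\cO(w^{-2})\Big]
n(P_0)^{-1}\,.\label{closed}
\end{equation}
The leading term gives $\chi$, and the next gives $\cW$. This completes the
construction.

\subsection{The no-force condition}

Define $\lambda$, $y$ and $h$ as the components
\begin{equation}
nY=\lambda E+e_y+hH+\cdots\,,\label{lyh}
\end{equation}
where the omitted terms lie in $\mathfrak g_4$ or have negative grade. Since
$\lambda=(Y,n^{-1}F)$, equations (\ref{nF}) and (\ref{Y}) give
\begin{equation}
\lambda=1+\la\beta,\zeta\ra-2j\chi-\big(\mu(\beta),\mu(\zeta)\big)
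+\la b,\zeta^\sharp+\chi\zeta\ra+N\big(\chi^2+I(\zeta)\big)\,.\label{lambda}
\end{equation}
The pairing of the two $\mu$'s is written in terms of $I$ in (\ref{mumu}).
The other two components follow from $d\lambda=\la d\zeta,y\ra-2h\Theta$. In
the gauge (\ref{gauge}) we have $\lambda_\pm=\lambda_e\pm\lambda_o$, with
\begin{align}
\lambda_e&=1-\big(\mu(\beta),\mu(\Gamma)\big)+4J\la b,\Gamma\ra
+N\big(16J^2+I(\Gamma)\big)\,,\nonumber\\
\lambda_o&=\la\beta,\Gamma\ra-8jJ+\la b,\Gamma^\sharp\ra\,,\nonumber\\
h_\pm&=j\mp\tfrac12\big(\la b,\Gamma\ra+8NJ\big)\,.\label{axisdata}
\end{align}

Off the axis $\Delta>0$, because $\cG$ is positive definite there. On the
half-axes $\Delta=\lambda_\pm^2$. The transformation divides the ratio of
circumference to radius of a small circle by $\sqrt\Delta$, so the half-axes
require the periods $2\pi|\lambda_\pm|$ for the azimuthal angle. We assume
from now on that $\lambda_\pm\ne0$. Conical singularities are absent
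precisely when the period is $2\pi L$, with
\begin{equation}
L=|\lambda_+|=|\lambda_-|\,.\label{noforce}
\end{equation}
There are two branches. The first is $\lambda_o=0$, which for weak fields
balances the Lorentz force against the coupling of spin to swirl. The second
is $\lambda_e=0$, and it exists only for strong fields.

Condition (\ref{noforce}) is also sufficient for smoothness. By
(\ref{current}) and (\ref{star}), $\cW$ is smooth in $r$ and $u$ and is
constant on the horizon. The same is then true of $\omega'$ and $\alpha'$,
whose horizon values we call $\Omega_H'$ and $\alpha_H'$. The fields
(\ref{new}) are also smooth. For $v'$ this is because $\cG$ has rank one at
$X=0$, so that the numerator is divisible by $X$.

Now identify the new spacetime with the seed by taking the new angle to be
$\phi'=L(\phi-\Omega_Ht)+\Omega_H't$. Then
\begin{equation}
ds'^2=\sqrt\Delta\,ds^2+\frac1{\sqrt\Delta}
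\Big[\frac{L^2-\Delta}{X}\,\vartheta^2+2L\,\vartheta\,\kappa+X\kappa^2\Big]\,,
\label{smooth}
\end{equation}
where
\begin{equation}
\vartheta=X(d\phi-\omega dt)\,,\qquad
\kappa=\big[L(\omega-\Omega_H)-(\omega'-\Omega_H')\big]dt\,.
\end{equation}
The form $\vartheta$ is the axial Killing 1-form of the seed. The form
$\kappa$ is a smooth multiple of $(r-\sigma)dt$, which is regular in Kruskal
coordinates. By (\ref{noforce}), $L^2-\Delta$ is divisible by $X$. Thus
(\ref{smooth}) is smooth on and outside the horizon. It is non-degenerate,
since its determinant is $L^2\Delta$ times that of the seed. In the same way
$\cA'-\alpha_H'dt-\zeta_\pm'(d\phi'-\Omega_H'dt)$ is smooth away from the
half-axis $u=\mp1$, and so the field strengths are smooth. There are no
closed timelike curves outside the horizon, because $g'^{tt}=-X'/\rho^2<0$.
The horizon area is $L$ times that of the seed.

\subsection{Charges and angular momentum}

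Let $Z_\pm=n_\pm^{-1}F$. On the half-axes $\cG(A,B)=(Z_\pm,A)(Z_\pm,B)$, and
(\ref{new}) becomes
\begin{equation}
g^{-1}Z_\pm=\lambda_\pm\,(n_\pm')^{-1}F\,.\label{quasi}
\end{equation}
More precisely, (\ref{new}) gives the $F$, $f$ and $H$ components of this
equation, and these determine the rest (see appendix A). It is the
quasiconformal action of \cite{GKN}. We shall also use the following
consequence of (\ref{nF}). If $Z_i=n_i^{-1}F$ and $n_1n_2^{-1}=n(x,\chi)$,
then
\begin{equation}
(Z_1,Z_2)=-\chi^2-I(x)\,,\qquad\big(E,[Z_1,Z_2]\big)=2\chi\,.\label{pair}
\end{equation}

Passing to the angle $\phi'/L$ of period $2\pi$ replaces $(\zeta',\chi')$ by
$(L\zeta',L^2\chi')$. The physical charges and angular momentum are therefore
\begin{equation}
\widetilde\Gamma=\tfrac12L(\zeta_+'-\zeta_-')\,,\qquad
\widetilde J=\frac{\epsilon}{16}\big(Y,[Z_+,Z_-]\big)\,,\qquad
\epsilon={\rm sign}(\lambda_+\lambda_-)\,.
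\end{equation}
The $f$ component of (\ref{quasi}) gives, on either half-axis and with
$\tau=\zeta^\sharp+\chi\zeta$,
\begin{equation}
\lambda\zeta'=\zeta+\chi\beta+\mu(\zeta)\beta+\big(\mu(\beta)-j\big)\tau
+\la\beta,\tau\ra\beta-\big(\chi^2+I(\zeta)\big)(\beta^\sharp+j\beta)\,.
\label{zetaprime}
\end{equation}
When $\lambda_+=\lambda_->0$, for example, we find
\begin{equation}
\widetilde\Gamma=\Gamma+4J\beta+\big(\mu(\beta)-j\big)\Gamma^\sharp
+\la\beta,\Gamma^\sharp\ra\beta\,.\label{charges}
\end{equation}
The commutator $[Z_+,Z_-]$ is given in (\ref{comm}). On both branches it
yields
\begin{align}
\epsilon\widetilde J={}&J+\tfrac12\la\beta,\Gamma^\sharp\ra
+J\big(\mu(\beta),\mu(\Gamma)\big)
-\big(4J^2+\tfrac12I(\Gamma)\big)\la b,\Gamma\ra\nonumber\\
&-NJ\big(16J^2+3I(\Gamma)\big)\,.\label{Jtrue}
\end{align}

\subsection{Special cases}

Take $j=J=0$ and $\beta=(\beta_i;0)$. For $\Gamma=(0;p_i)$ we find
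$\lambda_\pm=\prod_i(1\pm\beta_ip_i)$, and the first branch is the no-force
condition of \cite{Emp,CGPS}. For $\Gamma=(q_i;0)$ we find $\lambda_o=0$ and
\begin{gather}
\lambda_e=1+[\beta_1\beta_2q_3q_4+\cdots]+\prod_i\beta_iq_i\,,\qquad
\widetilde q_i=q_i-\beta_i^2\,\frac{q_1q_2q_3q_4}{q_i}\,,\nonumber\\
\widetilde J=-\tfrac12[\beta_1q_2q_3q_4+\cdots]
-\tfrac12q_1q_2q_3q_4\,[q_1\beta_2\beta_3\beta_4+\cdots]\,,
\end{gather}
where the brackets are summed over distinct permutations. These are the
results of \cite{CGPS}, apart from the overall sign convention for
$\widetilde J$.

Einstein-Maxwell theory is obtained by setting $\beta_i=\frac12B$, $q_i=Q$
and $p_i=-P$. Then
\begin{equation}
\lambda_o=-2BP-8jJ+\big(2jBQ-\tfrac12B^3P\big)(Q^2+P^2)\,,
\end{equation}
whose vanishing is the condition found in \cite{DKV}. For $P=j=0$ we recover
the expressions of \cite{GPP,Booth},
\begin{align}
\widetilde Q&=Q+2JB-\tfrac14Q^3B^2\,,\label{KN}\\
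\widetilde J&=J-Q^3B-\tfrac32JQ^2B^2-Q\big(2J^2+\tfrac14Q^4\big)B^3
-J\big(J^2+\tfrac3{16}Q^4\big)B^4\,.\nonumber
\end{align}

Lastly, let $\Gamma=j=0$, with magnetic and electric fields $B$ and
${\cal E}$ for a single gauge potential. Then
$\lambda_\pm=1-4J^2B^2{\cal E}^2$, as in \cite{MLL}. The angular momentum
quoted there is $\lambda_\pm J$, which is what (\ref{GJ}) gives without its
last term. The gauge-invariant value is $J(1+4J^2B^2{\cal E}^2)$.

\section{Ergoregions and the Two Ends of the Axis}

A Killing vector $k=\del_t+\Omega\,\del_{\phi'}$ has the norm
\begin{equation}
k^2=-\frac{\rho^2}{X'}\,(1-{\sf v}^2)\,,\qquad
{\sf v}=\frac{X'}{\rho}\,(\omega'-\Omega)\,.
\end{equation}
Here $|{\sf v}|$ is the speed of its orbits relative to observers with zero
angular momentum. We say that the ergoregion is compact if some $k$ is
timelike for all large $r$. We call $k$ {\it uniformly timelike} at infinity
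if $\limsup_{r\to\infty}|{\sf v}|<1$. We exclude the trivial case
$Y\propto E$, but we do not need to impose (\ref{noforce}).

Define
\begin{equation}
\Delta_\pm(\rho)=\sum_k\rho^{4-2k}\,\|(n_\pm Y)_k\|^2\,,\qquad
\varpi_\pm=\inf_{\rho>0}\frac{\sqrt{\Delta_\pm(\rho)}}{\rho}\,,
\label{varpi}
\end{equation}
and let $\Psi_\pm=\alpha_H-\Omega_H\zeta_\pm$ be the values of the seed
potential $\cA_t$ at the poles of the horizon. The result of this section is
as follows.

\medskip
{\it There is a Killing vector $k$ that is uniformly timelike at infinity if
and only if}
\begin{equation}
h_+=h_-=0\label{ergo1}
\end{equation}
{\it and}
\begin{equation}
\big|(\lambda_+-\lambda_-)\Omega_H+\la\Psi_+,y_+\ra-\la\Psi_-,y_-\ra\big|
<\varpi_++\varpi_-\,.\label{ergo2}
\end{equation}
{\it If (\ref{ergo1}) fails, or if the opposite strict inequality holds in
(\ref{ergo2}), then every $k$ is spacelike at points with arbitrarily large
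$r$.}
\medskip

By (\ref{axisdata}), condition (\ref{ergo1}) is equivalent to
\begin{equation}
j=0\,,\qquad\del_\Gamma I(\beta)+8J\,I(\beta)=0\,.\label{ergo3}
\end{equation}
For electric charges in magnetic fields this reads
\begin{equation}
\beta_1\beta_2\beta_3\beta_4\Big(8J+\sum_i\frac{q_i}{\beta_i}\Big)=0\,.
\end{equation}
It reduces to the condition of \cite{CGPS} when $J=0$, and to the condition
$Q=-JB$ of \cite{GMP} in Einstein-Maxwell theory.

To prove the result we need estimates that are uniform in the polar angle.
We work at large $r$ in the hemisphere $\pm u\ge0$. Let $2-s$ be the lowest
grade present in $Y$, so that $1\le s\le4$. The part of $nY$ with this grade
is constant. The other parts differ from those of $n_\pm Y$ by
$\cO(1-u^2)=\cO(\rho^2/r^2)$. The polynomial $\Delta_\pm$ has degree $s$ in
$\rho^2$, non-negative coefficients and constant term $\lambda_\pm^2$. It
therefore lies between two positive multiples of $(1+\rho)^{2s}$, and
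$\varpi_\pm>0$. From (\ref{G}) and (\ref{falloff}) we obtain
\begin{equation}
\frac{X'}{\rho}=\frac{\rho}{\sqrt{\Delta_\pm(\rho)}}\,
\big(1+\cO(r^{-1})\big)\,.\label{est1}
\end{equation}

Next we pair (\ref{current}) with $nY$ to get $d\omega'$. Along the axis,
(\ref{star}) shows that the only surviving term in the square bracket is the
one with $\rho\star d\log X=2dz$. Integrating, we have the exact relation
\begin{equation}
\omega'\big|_{u=\pm1}=\Omega_\pm-4h_\pm z+\lambda_\pm\,\omega
+\la\cA_t,y_\pm\ra\,,\label{onaxis}
\end{equation}
where $\Omega_\pm$ are constants. The last two terms are $\cO(r^{-1})$. At
fixed $r$ we have instead
\begin{align}
\del_u\omega'={}&\lambda\,\del_u\omega+\la\del_u\alpha-\zeta\,\del_u\omega,y\ra
\nonumber\\
&+(r^2-\sigma^2)\big(M^{-1}\del_rM-\del_r\log X\,H+e_{\del_r\zeta}
+\Theta_rE,\;nY\big)\,.\label{duomega}
\end{align}
The first line is $\cO(r^{-1})$. In the second,
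$\del_r\log X=2/r+\cO(r^{-2})$ and the other radial derivatives are
$\cO(r^{-2})$, so this line equals $-4rh+\cO(1)$.

We integrate (\ref{duomega}) away from the axis, over an interval of length
$\cO(\rho^2/r^2)$. If $s=1$ the second line vanishes identically. If $s=2$
then $h$ is constant, and the second line contributes an error
$\cO(\rho^2/r^2)$. If $s\ge3$ then $h=h_\pm+\cO(\rho^2/r^2)$, which adds an
error $\cO(\rho^4/r^3)$. Since $\rho\le r$, in every case
\begin{equation}
\omega'=\Omega_\pm-4h_\pm z+\cO\big((1+\rho)^{s-1}r^{-1}\big)\,.\label{est2}
\end{equation}
Thus the two ends approach backgrounds of the form (\ref{melvin}), with
fields $-y_\pm/\lambda_\pm$ and swirls $h_\pm/\lambda_\pm$, rotating rigidly
with angular velocities $\Omega_\pm$. Combining (\ref{est1}) and
(\ref{est2}),
\begin{equation}
{\sf v}=\frac{\rho\,(\Omega_\pm-\Omega-4h_\pm z)}{\sqrt{\Delta_\pm(\rho)}}\,
\big(1+\cO(r^{-1})\big)+\cO(r^{-1})\,.
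\end{equation}

If $h_\pm\ne0$, then $|{\sf v}|\to\infty$ as $z\to\pm\infty$ at fixed
$\rho>0$, for every $\Omega$. If $h_+=h_-=0$, then
\begin{equation}
\min_\Omega\,\limsup_{r\to\infty}|{\sf v}|
=\min_\Omega\,\max_\pm\frac{|\Omega_\pm-\Omega|}{\varpi_\pm}
=\frac{|\Omega_+-\Omega_-|}{\varpi_++\varpi_-}\,.
\end{equation}
Finally, $\omega'$ is constant on the horizon, so (\ref{onaxis}) evaluated at
the two poles gives
\begin{equation}
\Omega_\pm=\Omega_H'-\lambda_\pm\Omega_H-\la\Psi_\pm,y_\pm\ra\,.
\end{equation}
The left-hand side of (\ref{ergo2}) is therefore $|\Omega_+-\Omega_-|$, and
the proof is complete.

The electrically charged metrics of \cite{GMP,CGPS} are symmetric under
$z\to-z$, so for them $\Omega_+=\Omega_-$ and (\ref{ergo2}) is automatic. In
general it is a real restriction. In appendix C we give smooth solutions that
obey (\ref{ergo1}) and still have no compact ergoregion.

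\section{Black Holes Joining Two Flux Tubes}

\subsection{Fluxes and angular momentum}

We now take generic external fields, by which we mean $N\ne0$. As
$\rho\to\infty$ we have $X^{-4}\cG(A,B)\to(E,A)(E,B)$. Hence $\zeta'$ and
$\chi'$ have limits that do not depend on the direction, and as in
(\ref{quasi}) they are given by
\begin{equation}
g^{-1}E=-N\,(n_\infty')^{-1}F\,.\label{infty}
\end{equation}
Let $\phi'$ have period $2\pi L$, with $L$ arbitrary for the moment, and
define $\Phi_\pm$ and $K_\pm$ by
\begin{equation}
n_\infty'\,(n_\pm')^{-1}=n\big(\Phi_\pm/L,\;K_\pm/L^2\big)\,.\label{flux}
\end{equation}
By Stokes' theorem, $2\pi\Phi_\pm=2\pi L(\zeta_\infty'-\zeta_\pm')$ is the
vector of total electric and magnetic fluxes through a plane of constant $z$
above or below the hole.

We apply (\ref{pair}) to (\ref{quasi}) and (\ref{infty}). Since $(E,Z_\pm)=1$
and $(Y,[E,Z_\pm])=(n_\pm Y,H)=2h_\pm$, we find
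\begin{equation}
K_\pm=-\frac{L^2h_\pm}{N\lambda_\pm}\,,\qquad
K_\pm^2+I(\Phi_\pm)=\frac{L^4}{N\lambda_\pm}\,.\label{KI}
\end{equation}
Eliminating $n_\infty'$ from (\ref{flux}) by means of (\ref{heis}) gives
\begin{equation}
2\widetilde\Gamma=\Phi_--\Phi_+\,,\qquad
8\widetilde J=K_--K_++\tfrac12\la\Phi_-,\Phi_+\ra\,.
\end{equation}

If the ergoregion is compact then $h_\pm=0$, and so $K_\pm=0$. By (\ref{KI}),
the no-force condition then becomes
\begin{equation}
|I(\Phi_+)|=|I(\Phi_-)|\ne0\,,\label{junction}
\end{equation}
and the angular momentum is
\begin{equation}
\widetilde J=\tfrac1{16}\la\Phi_-,\Phi_+\ra
=\tfrac18\la\widetilde\Gamma,\Phi_\pm\ra\,.\label{spin}
\end{equation}
All reference to the seed has disappeared. On the second branch of
(\ref{noforce}) the two quartic invariants have opposite signs, so the hole
joins tubes that are not related by any duality transformation. A precursor
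of (\ref{junction}) is Emparan's observation \cite{Emp} that, for his static
solutions, the product of the field strengths is the same at both ends of the
axis.

In Einstein-Maxwell theory with $P=0$, (\ref{spin}) says that
\begin{equation}
\widetilde J=\frac{\widetilde Q\,{\cal F}}{4\pi}\,,
\end{equation}
where ${\cal F}$ is the total magnetic flux. This can be checked directly.
Put $Q=-JB$ and $c=1+\frac14J^2B^4$. Then (\ref{KN}) gives $\widetilde Q=JBc$
and $\widetilde J=Jc^2$, while (\ref{zetaprime}) and (\ref{infty}) give
${\cal F}=4\pi c/B$.

\subsection{Existence for prescribed fluxes}

Condition (\ref{junction}) is the only restriction on the fluxes.

\medskip
{\it Let $\Phi_\pm\in V$ satisfy (\ref{junction}). For every sufficiently
large value of the horizon area there is a black hole with these fluxes that
is smooth on and outside its horizon and has a compact ergoregion.}
\medskip

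We construct it with the inversion $g=\iota$, whose Einstein-Maxwell version
is a familiar solution-generating map (see, for example, \cite{BCDM}). By the
scaling symmetry $ds^2\to c^2ds^2$, $\cA\to c\cA$, we may assume that
$I_\pm\equiv I(\Phi_\pm)$ have unit modulus. From (\ref{nF}) and
(\ref{iota}),
\begin{equation}
\iota\,n(\Phi_\pm,0)F=I_\pm F+f_{\Phi_\pm^\sharp}+\mu(\Phi_\pm)+e_{\Phi_\pm}-E
=I_\pm\,n(x_\pm,0)^{-1}F\,,\label{invert}
\end{equation}
where $x_\pm=\Phi_\pm^\sharp/I_\pm$. The last step follows by comparing the
$F$, $f$ and $H$ components. We take a seed with
\begin{equation}
\Gamma=\tfrac12(x_+-x_-)\,,\qquad J=-\tfrac1{16}\la x_+,x_-\ra\,,
\label{seeddata}
\end{equation}
in the gauge $n_\pm=n(x_\pm,0)$, which (\ref{GJ}) allows.

Such seeds exist for all sufficiently large masses $M_0$. Indeed, to first
order about the Schwarzschild solution, the eight charges and the angular
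momentum in \cite{CC} are non-zero multiples of the eight charge parameters
and of $a$. By the inverse function theorem the nearby solutions, which are
regular, realise all small values of $\Gamma/M_0$ and $J/M_0^2$.

Comparing (\ref{invert}) with (\ref{quasi}), we see that
$\lambda_\pm=1/I_\pm$ and $(n_\pm')^{-1}=n(\Phi_\pm,0)$. Thus (\ref{noforce})
holds with $L=1$. The solution is smooth, and it has the same horizon area as
the seed. Since $\iota^{-1}E=-F$, we have $N=1$ and $n_\infty'=1$. By
(\ref{flux}) the fluxes are $2\pi\Phi_\pm$ and $K_\pm=0$, and by (\ref{KI})
condition (\ref{ergo1}) holds.

It remains to check (\ref{ergo2}). The quantities $\lambda_\pm$, $y_\pm$ and
$\varpi_\pm$ depend on $\Phi_\pm$ but not on $M_0$. As $M_0\to\infty$ the
seed, measured in units of its mass, tends to the Schwarzschild solution, so
that $\Psi_\pm\to0$ and $\Omega_H\to0$. The inequality therefore holds for
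all large $M_0$. The area is continuous in $M_0$ and grows like
$16\pi M_0^2$, so it takes every sufficiently large value.

\section{Conclusions}

We have immersed the general non-extremal black hole of the STU model in the
general Melvin-type background. Its smoothness and the extent of its
ergoregion are decided by (\ref{noforce}), (\ref{ergo1}) and (\ref{ergo2}).
For generic fields, a smooth black hole with compact ergoregion is a junction
between two static flux tubes whose quartic invariants have equal modulus.
Every such pair of tubes can be joined, and the two fluxes determine both the
charges and the angular momentum of the hole.

Some questions remain. When equality holds in (\ref{ergo2}) no Killing vector
is uniformly timelike, but compactness of the ergoregion then depends on
subleading terms that we have not examined. We have not found the smallest
area for which two given tubes can be joined. Nor have we shown that every
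black hole with these asymptotics comes from one of our seeds.

\appendix

\section{Identities in the Hidden Symmetry Algebra}

The relations below (\ref{grading}) imply $[E,f_x]=e_x$ and
$[f_x,f_y]=-\la x,y\ra F$. For any algebra with this grading we can define
\begin{equation}
\mu(x)=\tfrac12\,{\rm ad}_{e_x}^2F=-\tfrac12[e_x,f_x]\,,\quad
e_{x^\sharp}=\tfrac16\,{\rm ad}_{e_x}^3F\,,\quad
I(x)E=-\tfrac1{24}\,{\rm ad}_{e_x}^4F\,.
\end{equation}
Expanding the exponential then gives (\ref{nF}). For the STU model, $I$ is a
quartic invariant of $SL(2,\mathbb R)^3$ and hence a multiple of
(\ref{quartic}). The multiple is fixed by the $sl(3,\mathbb R)$ subalgebra
belonging to one gauge field. There $e_x=qE_{12}+pE_{23}$, $E=E_{13}$ and
$F=E_{31}$, and the $E$ component of $nF$ is $\frac14q^2p^2-\chi^2$.

Invariance of the bilinear form, together with (\ref{heis}), gives
\begin{equation}
\big(n(x,0)F,\,n(y,0)F\big)=-I(y-x)-\tfrac14\la x,y\ra^2\,.
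\end{equation}
The terms linear in $y$ give the first equation in (\ref{sharp}), and the
quadratic terms give
\begin{equation}
\big(\mu(x),\mu(y)\big)=-\tfrac12\del_y^2I(x)-\tfrac14\la x,y\ra^2\,.
\label{mumu}
\end{equation}
Since $(A,\mu(y))=\frac12\la Ay,y\ra$ for $A\in\mathfrak g_4$, this is
equivalent to the second equation in (\ref{sharp}). We also have
\begin{gather}
\mu(x)x=-3x^\sharp\,,\qquad\mu(x)x^\sharp=3I(x)\,x\,,\nonumber\\
\tfrac12\big[f_x,[f_x,e_y]\big]=-f_{\mu(x)y+\la x,y\ra x}\,.\label{ids}
\end{gather}
The first restates the definition of $x^\sharp$. The second is the grade 1
part of $[Z,dZ/dc]=0$ for $Z=n(cx,0)F$, which holds because $[F,f_x]=0$. The
third follows from the Leibniz rule applied to $e_y=[E,f_y]$, and it is used
in (\ref{zetaprime}).

In the gauge (\ref{gauge}) we have $Z_\pm=Z_e\pm Z_o$. With $c=4J$ and
$I=I(\Gamma)$,
\begin{equation}
Z_e=F+\mu(\Gamma)-c\,e_\Gamma-(c^2+I)E\,,\qquad
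Z_o=f_\Gamma-cH-e_{\Gamma^\sharp}\,.
\end{equation}
Using (\ref{ids}) and $\la\Gamma^\sharp,\Gamma\ra=4I$, we obtain
\begin{equation}
\tfrac14[Z_+,Z_-]=cF+2f_{\Gamma^\sharp}-c\,\mu(\Gamma)+(c^2+2I)\,e_\Gamma
+c\,(c^2+3I)E\,.\label{comm}
\end{equation}

Finally, we use one standard fact about the Bruhat decomposition. The lines
conjugate to $\mathbb RF$ form a flag manifold, whose open cell consists of
those with non-zero $F$ component and is the orbit of $\mathbb RF$ under the
elements $n(x,\chi)$. A vector on such a line is therefore a multiple of
(\ref{nF}), and it is determined by its $F$, $f$ and $H$ components.

\section{Solution of the Linear System}

Here we derive (\ref{closed}). Let $\xi=z+\im\rho$ and $\del=\del/\del\xi$,
so that $\star d\xi=\im\,d\xi$. Define
\begin{equation}
\gamma=\frac{\rho}{R+w-z}\,,\qquad
\nu=\frac{1+\im\gamma}{1-\im\gamma}=\frac{w-\bar\xi}{R}=\frac{R}{w-\xi}\,.
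\end{equation}
Then $\del\log\gamma=\nu\,\del\log\rho$ and $\del R=-\frac12\nu$. The linear
system of \cite{BM} is
\begin{equation}
\del\hat\cV=\cL\,\hat\cV\,,\qquad
\cL=\frac{\cJ+\im\gamma\cJ^T}{1-\im\gamma}\,,\qquad\cJ=\del\cV\,\cV^{-1}\,,
\label{lax}
\end{equation}
together with its complex conjugate. For any solution, $\Pi=\cV^{-1}\hat\cV$
obeys
\begin{equation}
\del\Pi\,\Pi^{-1}=\frac{\im\gamma}{1-\im\gamma}\,\cM^{-1}\del\cM
=\frac{\del\cW}{2w}+\cO(w^{-2})\,.
\end{equation}
Integrating from $P_0$ to $P$, we see that (\ref{closed}) follows if there is
a solution with $\Pi=n^{-1}T$.

\subsection{Relating the two reductions}

We work where $U>0$; the final result extends by analyticity. Let $\cL_t$ be
defined as in (\ref{lax}), but with $\cV_t$ and $*$ in place of $\cV$ and
transposition. We connect $\cL$ to $\cL_t$ by three gauge transformations.

First we transform by $\gamma^{H/2}$. This multiplies terms of grade $k$ by
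$\gamma^{k/2}$ and adds $\frac12\nu\,\del\log\rho\,H$. Using (\ref{dual}) to
eliminate $\Theta$ and $(e_{v\del\zeta})^T$, we obtain the connection
\begin{equation}
\frac1{1-\im\gamma}\Big[{\cal B}+\im\gamma\,{\cal B}^\ddagger
+\sqrt{\gamma/\rho}\;\ell v\,\big(e_{\del\cA_\phi}+f_{\del\cA_t}\big)\Big]\,,
\label{MM}
\end{equation}
where
\begin{equation}
\ell=(\rho/X)^{H/2}e^{\omega F}\,,\qquad
{\cal B}=\del(\ell v)\,(\ell v)^{-1}\,.
\end{equation}
Here $\ddagger$ is transposition on $H$ and $\mathfrak g_4$, while
$E^\ddagger=-F$ and $F^\ddagger=-E$. Write the last term of (\ref{MM}) as
$\sqrt\gamma\,(e_x+f_{x'})$. The second relation in (\ref{dual}) says that
$f_{x'}=\im\,e_x^T$. Transposing this and acting with ${\rm ad}_F$ gives
$f_x=\im\,e_{x'}^T$. The relation is therefore preserved by the boosts
generated by $E+F$.

Secondly, a local boost $\Lambda$ obeys $\Lambda^\ddagger\Lambda=1$, so
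replacing $\ell$ by $\Lambda\ell$ in (\ref{MM}) is a gauge transformation by
$\Lambda$. Using $U=\rho^2/X-\omega^2X$, we have
\begin{equation}
\Lambda\ell=(U/\rho)^{H/2}e^{-\omega_tE}\quad\hbox{for}\quad
\Lambda=\frac1{\sqrt{UX}}
\begin{pmatrix}\rho&-\omega X\\-\omega X&\rho\end{pmatrix},
\end{equation}
where $\omega_t=g_{t\phi}/g_{tt}=\omega X/U$. In this frame
$x'=U^{-1/2}v\,\del\cA_t$, and the duality relation reads
$e_x=\im f_{x'}^*$.

Thirdly, we transform by $\gamma^{H/2}$ again. The connection becomes
$(\cJ_t+\im\gamma\cJ_t^*)/(1-\im\gamma)$, with
\begin{equation}
\cJ_t=\tfrac12\del\log U\,H+\del v\,v^{-1}+U^{-1/2}f_{v\,\del\cA_t}
+\frac{\im U}{\rho}\,\del\omega_t\,F\,.
\end{equation}
This is $\del\cV_t\,\cV_t^{-1}$, because the twist potential is defined by
$d\chi_t-\frac12\la\cA_t,d\cA_t\ra=U^2\rho^{-1}\star d\omega_t$. Hence
$\cL_t$ is the gauge transform of $\cL$ by
\begin{equation}
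S=\gamma^{H/2}\Lambda\,\gamma^{H/2}=\frac1{\sqrt{UX}}
\begin{pmatrix}R-w+z&-\omega X\\-\omega X&R+w-z\end{pmatrix}.
\end{equation}

By (\ref{g0}), the element $O=\cV_t\,g_0^{-1}\cV_K^{-1}$ satisfies $O^*O=1$.
Thus $\cL_t$ is also the gauge transform by $O$ of the connection of the Kerr
metric. If $\hat\cV_K$ solves the Kerr system, then
$\hat\cV=S^{-1}O\,\hat\cV_K$ solves (\ref{lax}). Since $v$ commutes with $S$
and $X^{H/2}S^{-1}U^{H/2}=C$, this solution has $\Pi=n^{-1}T$, as required.

\subsection{The Kerr solution}

The matrix $\hat\cV_K$ in (\ref{kerr}) is of the polynomial type familiar
from B\"acklund transformations \cite{Neu}, and we verify it directly. It has
unit determinant. The Kerr connection is
\begin{equation}
-\tfrac12\del\log D+\frac1D
\begin{pmatrix}\bar\Sigma\,\del\Sigma&-m\nu\,\del\Sigma\\
-m\nu\,\del\bar\Sigma&\Sigma\,\del\bar\Sigma\end{pmatrix}.
\end{equation}
The first row of the linear system reduces to
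\begin{equation}
D\,\del\Upsilon=(\bar\Sigma\Upsilon+m^2\bar\xi)\,\del\Sigma\,,\qquad
D=2(\bar\Sigma\xi+\bar\Upsilon)\,\del\Sigma\,,\label{kerrcheck}
\end{equation}
and the second row to the same equations with $a\to-a$. Put
$r=\sigma\cosh\eta$, so that $\xi=\sigma\cosh(\eta+\im\theta)$, and let
\begin{equation}
\delta=\del_\eta-\im\del_\theta=2\sigma\sinh(\eta+\im\theta)\,\del\,,\qquad
D_\pm=\sigma\sinh\eta\pm a\sin\theta\,.
\end{equation}
Equations (\ref{kerrcheck}) then follow from the identities
\begin{gather}
D=D_+D_-\,,\qquad\delta\Sigma=D_-\,,\qquad
\bar\Sigma\xi+\bar\Upsilon=\sigma\sinh(\eta+\im\theta)\,D_+\,,\nonumber\\
\bar\Sigma\Upsilon+m^2\bar\xi
=-\im\sigma(a\sinh\eta+\sigma\sin\theta)\,D_+=D_+\,\delta\Upsilon\,.
\end{gather}

As a check, for the Schwarzschild seed (\ref{closed}) gives
$\cW=-2(r-m)u\,H$. This agrees with direct integration of (\ref{current})
for $X=(r+m)^2(1-u^2)$.

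\section{Static Ends in Rapid Relative Rotation}

Here we show that (\ref{ergo2}) does not follow from (\ref{noforce}) and
(\ref{ergo1}). Let $Y(\beta)$ denote (\ref{Y}) with $j=0$ and
$\beta=(\beta_1,\beta_2,\beta_3,0;0)$. It has two useful properties, in which
sums and products run over $i=1,2,3$.

First, for $p=(0;p_1,\dots,p_4)$, the components of $e_p$ and $f_\beta$ lie
in four commuting $sl(2,\mathbb R)$ algebras. The generator $E$ is the
highest weight vector of a doublet of each. Hence
\begin{equation}
n(p,0)\,Y(\beta)=\prod_i(1+\beta_ip_i)\;Y(\beta')\,,\qquad
\frac1{\beta_i'}=\frac1{\beta_i}+p_i\,.\label{shift}
\end{equation}
Secondly, let $q=(q_1,q_2,q_3,0;0)$. The vector $\beta^\sharp$ has only a
$p_4$ component, and $[e_q,f_{\beta^\sharp}]=0$ because the weights do not
add up to a root. Thus $[e_q,Y(\beta)]=e_{\mu(\beta)q}$, and by (\ref{sharp})
\begin{equation}
n(q,0)\,Y(\beta)=Y(\beta)\qquad\hbox{if}\qquad\sum_iq_i/\beta_i=0\,.
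\label{fix}
\end{equation}

Now choose
\begin{equation}
\beta_i^+=(1,1,1)\,,\quad\beta_i^-=(-\tfrac12,-10,\tfrac15)\,,\quad
p_i=\frac1{\beta_i^+}-\frac1{\beta_i^-}\,,\quad q_i=c\,(15,10,1)\,,
\end{equation}
where $c$ is large and $p_4$ is left free. We can split $q=q^++q^-$ with
$\sum_iq_i^\pm/\beta_i^\pm=0$. Then
\begin{equation}
\la q^+-q^-,p\ra=-\sum_iq_i\Big(\frac1{\beta_i^+}+\frac1{\beta_i^-}\Big)
=-c\,(-15+9+6)=0\,,
\end{equation}
and so $n(q+p,0)=n(q^+,0)\,n(p,0)\,n(q^-,0)$. Take a static seed with
$2\Gamma=q+p$, in the gauge $n_-=1$, $n_+=n(q+p,0)$, and take $Y=Y(\beta^-)$.
Since $\prod_i\beta_i^-/\beta_i^+=1$, equations (\ref{shift}) and (\ref{fix})
give $n_\pm Y=Y(\beta^\pm)$. Therefore
\begin{equation}
\lambda_\pm=1\,,\qquad h_\pm=0\,,\qquad y_\pm=-\beta^\pm\,,\qquad
\Delta_\pm=\prod_i\big(1+(\beta_i^\pm\rho)^2\big)\,.
\end{equation}
Both (\ref{noforce}) and (\ref{ergo1}) hold. Evaluating (\ref{varpi}) at
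$\rho^2=\frac12$ and at $\rho^2=\frac15$ respectively, we find
\begin{equation}
\varpi_++\varpi_-\le\tfrac{3\sqrt3}2+\tfrac{21}2\sqrt{\tfrac{126}{125}}
<13.2\,.
\end{equation}

The required seed is a duality rotation of the usual static four-charge black
hole. The generators of $SO(2)^3$ act on a purely electric vector by
$\delta p_i=\sum_{k\ne i}\varepsilon_{ik}q_k$, where $\varepsilon$ is a
symmetric $4\times4$ matrix with $\varepsilon_{12}=\varepsilon_{34}$,
$\varepsilon_{13}=\varepsilon_{24}$ and $\varepsilon_{14}=\varepsilon_{23}$.
When $q_4=0$, the map from $\varepsilon$ to
$(\delta p_1,\delta p_2,\delta p_3)$ has determinant $\pm2q_1q_2q_3$. We
apply the inverse function theorem to the first seven components of
$\Gamma/c$. For large $c$ and a suitable $p_4$, it shows that $\Gamma$ is the
image of an electric vector $\hat q$ under a rotation that tends to the
identity, with $2\hat q/c\to(15,10,1,0)$.

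The four-charge black hole has $\hat q_i=m\sinh2\delta_i$ and
$\la\Psi_\pm,\beta\ra=\sum_i\beta_i\tanh\delta_i$. Sending $c\to\infty$ at
fixed $m$, we have $\tanh\delta_i\to1$ for $i=1,2,3$, and hence
\begin{equation}
|\Omega_+-\Omega_-|\longrightarrow\sum_i(\beta_i^+-\beta_i^-)=13.3\,.
\end{equation}
For large $c$ the inequality (\ref{ergo2}) is therefore strictly reversed.
These solutions are smooth and each end is asymptotically static, but every
combination of $\del_t$ and $\del_{\phi'}$ is spacelike at points arbitrarily
far from the hole.

\end{document}
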